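\documentclass[twocolumn,floatfix,amsmath,amssymb,prb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Absence of $SU(2)$ Symmetry Breaking and Vanishing Pseudo-Order
Parameter for the Frustrated Spin $1/2$ Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite matrix product state simulations of the spin $1/2$ Heisenberg
chain with next-nearest-neighbor coupling $\delta$ break spin rotation
symmetry on the critical side of the Kosterlitz-Thouless transition.
The resulting pseudo-order parameter has been extrapolated to zero by
appeal to the Mermin-Wagner theorem, which does not apply to ground
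states. We prove the missing zero-temperature theorem: for all
$0\le\delta\le1/2$, every periodic ground state is invariant under spin
rotations and time reversal. The proof rests on a correlation inequality
for sign-free chains. It needs no reflection positivity, integrability
or assumption on the susceptibility. It follows that spin correlations
tend to zero with distance, and that the pseudo-order parameter and the
$SU(2)$ bifurcation of every finite-block fidelity vanish as the energy
density converges. These limits are uniform in $\delta$ across the
transition.
\end{abstract}

\maketitle

\section{Introduction}

The Kosterlitz-Thouless (KT) transition is a common way for a quantum
chain to leave a critical phase. A standard example is the spin $1/2$
Heisenberg chain with a next-nearest-neighbor coupling of relative
strength $\delta$. Field theory and numerics find a Luttinger liquid for
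$\delta<\delta_c\approx0.2411$ and a dimerized phase for larger
$\delta$~\cite{haldane,okamoto}, which contains the solvable
Majumdar-Ghosh point $\delta=1/2$~\cite{mg,aklt}.

Wang, Chen, Li and Zhou~\cite{wang} studied $0\le\delta\le1/2$ with
infinite matrix product states (iMPS) of bond dimension $\chi$. On the
critical side their states carry a local moment $O_\chi$, the
\textit{pseudo-order parameter}, and the fidelity per lattice site
splits into a continuum of branches. They used this effect to locate
the transition. Invoking the Mermin-Wagner theorem~\cite{mw}, they
required $O_\chi\to0$ and chose a fitting function accordingly.
Symmetry breaking at finite $\chi$ has since been interpreted as a
relevant perturbation of the critical field
theory~\cite{huang,schneider,hodgkiss}.

However, the Mermin-Wagner theorem concerns positive temperature, and its
ground-state analogue is false in general. A chain can break a continuous
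symmetry even if the order parameter is not conserved~\cite{wkl}, and
there is growing evidence that this happens at certain critical
points~\cite{nahum,chepiga,shimomura}. The criteria of Pitaevskii and
Stringari~\cite{ps} and Momoi~\cite{momoi} exclude symmetry breaking
when a susceptibility is finite; Momoi also assumes clustering. For
$\delta=0$, Shastry~\cite{shastry} obtained the required bound from
reflection positivity. Aizenman and Nachtergaele~\cite{an} excluded
N\'eel order in nearest-neighbor chains with a planar loop
representation. Frustration obstructs both methods: the loop weights
acquire signs, and the matrix of couplings across a mirror plane has
determinant $-\delta^2<0$. We know of no earlier proof that excludes even
N\'eel order throughout $0\le\delta\le1/2$.

In this paper we prove that on this whole interval every periodic ground
state is invariant under spin rotations and time reversal
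(Theorem~\ref{thm:model}). We deduce that spin correlations decay and
that any approximation with accurate energy density restores the symmetry
locally. In particular, $O_\chi\to0$. The argument covers a class of
sign-free chains (Theorem~\ref{thm:general}) and runs as follows.
Positivity of the ground state implies that magnetic order along $z$
forces long-range order of the string $\prod_j\sigma_j^z$. Magnetic order
along $x$ destroys this string order. A state that breaks $SU(2)$ can be
rotated so that it has both kinds of order, which is a contradiction.

Several ingredients have earlier sources. Nakamura~\cite{nakamura} found
that the chain has no sign problem for $0\le\delta\le1/2$, using a dimer
basis and a Kennedy-Tasaki transformation~\cite{kt,kohmoto}. Kennedy and
Tasaki~\cite{kt} compared string and N\'eel order in spin $1$ chains.
The incompatibility of order and disorder parameters is discussed by
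Levin~\cite{levin}. Positivity was used to constrain symmetry breaking by
Vafa and Witten~\cite{vw}, and symmetry-protected phases by Ellison
\textit{et al.}~\cite{ellison}. What we add is a positivity theorem for
\textit{every} periodic ground state of the infinite chain, and its use to
exclude the breaking of a continuous symmetry.

\section{Sign-free representation on an infinite one-dimensional lattice}

Let $\sigma^\alpha_j$ be the Pauli matrices at site $j$, let
$\bS_j=\boldsymbol\sigma_j/2$, and let $\tau$ be translation by one site.
We regard $V=\{0,x,y,z\}$ as the group $Z_2\times Z_2$, with $x+y=z$ and
$\alpha+\alpha=0$. Put $s(\alpha,\beta)=-1$ if $\alpha,\beta$ are distinct
and nonzero, and $s(\alpha,\beta)=1$ otherwise. The bond operators
\begin{equation}
g^0_j=1,\qquad g^\alpha_j=-\sigma^\alpha_j\sigma^\alpha_{j+1}
\quad(\alpha=x,y,z)
\end{equation}
obey $g^\alpha_jg^\beta_j=g^{\alpha+\beta}_j$.

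Sites $2k$ and $2k+1$ form the $k$th dimer. Its four Bell states are
labeled by $t_k\in V$ through $g^\alpha_{2k}=s(\alpha,t_k)$, so that
$t_k=0$ is the singlet. We identify functions of $t=(t_k)$ with diagonal
operators. For a finitely supported sequence $u=(u_k)$ in $V$, define
\begin{equation}
X_u=\prod_k g^{u_k}_{2k+1},\qquad (T_ut)_k=t_k+u_{k-1}+u_k .
\end{equation}
The Pauli relations give
\begin{equation}
X_uX_v=X_{u+v},\qquad X_uF(t)X_u=F(T_ut).
\label{shift}
\end{equation}
We call $u$ \textit{elementary} if it has exactly one nonzero entry, equal
to $x$ or $y$. Every $u$ is a sum of elementary sequences.

A periodic finite-range Hamiltonian is called \textit{sign-free} if
\begin{equation}
H=\sum_k w_k(t)-\sum_{u\ne0}c_u(t)X_u,
\label{signfree}
\end{equation}
where the $w_k$ are real, $c_u=c_u\circ T_u\ge0$ for all $u$, and $c_u$ is
strictly positive for elementary $u$.

It is useful to allow spectators. Let $\cA$ be the algebra of the chain and
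$\cB$ that of a second spin $1/2$ chain. States are defined on
$\cA\otimes\cB$. Translations act on both chains, whereas $H$ and all spin
rotations act on $\cA$ only. Ordinary states are included by taking their
product with the tracial state of $\cB$.

Let $H_L$ be the Hamiltonian of the open chain on sites $0,\dots,L-1$, let
$E_L$ be its lowest eigenvalue, and put $e_0=\lim E_L/L$. The energy per
site of a periodic state obeys $e(\omega)\ge e_0$. We call $\omega$ a
\textit{periodic ground state} if equality holds. On $\cA$ this agrees
with the usual definition by local stability~\cite{bkr}. Below, $p$ is a
common even period of $H$ and $\omega$, and $\sum'$ runs over the terms of
$H$ modulo $\tau^p$.

For a finite measure $\nu$ on $V^{\mathbb Z}$ with marginals $\nu_\Lambda$,
consider the Hellinger integral
\begin{align}
B_u(\nu)&=\inf_\Lambda\sum_{t\in V^\Lambda}c_u(t)
\sqrt{\nu_\Lambda(t)\,\nu_\Lambda(T_ut)}\nonumber\\
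&=\int c_u\sqrt{hh'}\,dm .
\label{hell}
\end{align}
Here $\Lambda$ runs over finite intervals of dimers containing the support
of $c_uX_u$, and $h,h'$ are the densities of $\nu,T_u\nu$ with respect to
$m=\nu+T_u\nu$. The sums decrease as $\Lambda$ grows, by the Schwarz
inequality, and tend to the integral by martingale convergence. The first
line shows that $B_u$ is increasing, homogeneous of degree one, and concave
under arbitrary mixtures. It is also unchanged when $\nu$ is shifted by an
element of $V^{\mathbb Z}$ that leaves $c_u$ invariant.

\begin{lemma}\label{lem:var}
Let $\omega$ be a periodic ground state of a sign-free Hamiltonian, and let
$\mu$ be the distribution of $t$ in $\omega$. For every elementary $u$, the
measures $\mu$ and $T_u\mu$ have the same null sets, and
$\omega(c_uX_u)=B_u(\mu)$.
\end{lemma}

\begin{pf}
For a $\tau^p$-invariant probability measure $\nu$, put
\[
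\cE(\nu)={\sum_k}'\int w_k\,d\nu-{\sum_u}'B_u(\nu).
\]

(i) We first show that $\cE(\nu)\ge pe_0$. On an interval $\Lambda$ of $n$
dimers, the $X_u$ supported in $\Lambda$ form a group that acts freely on
the labels. Choose one basis vector in each orbit and generate the others
with the $X_u$. This fixes phases so that $X_u|t\rangle=|T_ut\rangle$. In
the unit vector $\sum_t\sqrt{\nu_\Lambda(t)}\,|t\rangle$, a term $w_k$
inside $\Lambda$ has expectation $\int w_k\,d\nu$. A term $c_uX_u$ inside
$\Lambda$ has expectation equal to the sum in Eq.~(\ref{hell}). Thus
$E_{2n}\le(2n/p)\,\cE(\nu)+O(1)$, and we let $n\to\infty$.

(ii) Let $\Pi_t$ project on the configuration $t\in V^\Lambda$. Then
\begin{align*}
\omega(c_uX_u)&=\sum_tc_u(t)\,\omega(\Pi_tX_u\Pi_{T_ut})\\
&\le\sum_tc_u(t)\sqrt{\mu_\Lambda(t)\,\mu_\Lambda(T_ut)} .
\end{align*}
Hence $\omega(c_uX_u)\le B_u(\mu)$ for every $u$, and
$pe_0=pe(\omega)\ge\cE(\mu)$. By (i), all these inequalities are
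equalities, and $\mu$ minimizes $\cE$.

(iii) Draw $t$ from $\mu$ and apply each elementary shift independently
with probability $\lambda$. Each label is affected by only four such
shifts, so this defines a $\tau^p$-invariant measure $\mu_\lambda$. The
integrals of the $w_k$ change by $O(\lambda)$.

Fix a term $c_uX_u$. Call an elementary shift \textit{near} if it changes
the function $c_u$ or equals $T_u$. The number of near shifts is at most a
constant $N$. Let $\tilde\mu$ be obtained from $\mu$ by applying only the
near random shifts. Then $\mu_\lambda$ is a mixture of shifts of
$\tilde\mu$ that leave $c_u$ invariant, and
$\tilde\mu\ge(1-\lambda)^N\mu$. Therefore
\[
B_u(\mu_\lambda)\ge B_u(\tilde\mu)\ge(1-\lambda)^NB_u(\mu).
\]
For elementary $u$ we have the better bound
$\tilde\mu\ge(1-\lambda)^N(\mu+\lambda T_u\mu)$. With $h,h',m$ taken for
$\nu=\mu$,
\begin{align*}
B_u(\mu+\lambda T_u\mu)
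&=\int c_u\sqrt{(h+\lambda h')(h'+\lambda h)}\,dm\\
&\ge B_u(\mu)+\sqrt\lambda\,I_u,
\end{align*}
where $I_u=\int_{\{h=0\}}c_uh'\,dm$. For any elementary $u$, minimality
now gives
\[
0\le\cE(\mu_\lambda)-\cE(\mu)\le C\lambda-(1-\lambda)^N\sqrt\lambda\,I_u ,
\]
with $C$ independent of $\lambda$. Letting $\lambda\to0$ forces $I_u=0$.
Since $c_u>0$, the measure $T_u\mu$ is absolutely continuous with respect
to $\mu$. The converse follows because $T_u$ is an involution.
\end{pf}

This yields the correlation inequality on which everything else rests.

\begin{lemma}\label{lem:pos}
In the setting of Lemma~\ref{lem:var}, let $\Omega$ be the vector
representing $\omega$ in its Gelfand-Naimark-Segal representation. For
every $u$ there is a function $f_u\ge0$ in $L^2(\mu)$ with
\begin{equation}
X_u\Omega=f_u(t)\,\Omega .
\label{positive}
\end{equation}
If $D\in\cA\otimes\cB$ commutes with all $g^\alpha_{2k}$, then
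\begin{equation}
|\omega(DX_u)|\le\|D\|\,\omega(X_u).
\label{ineq}
\end{equation}
\end{lemma}

\begin{pf}
The joint spectral measure of the $g^\alpha_{2k}$ defines $F(t)$ for Borel
functions $F$, and Eq.~(\ref{shift}) remains valid for them. Let $u$ be
elementary. The vector $\Omega$ has spectral distribution $\mu$, and
$X_u\Omega$ has distribution $T_u\mu=r\mu$. By Lemma~\ref{lem:var},
$0<r<\infty$ almost everywhere. Expanding the square gives
\begin{multline*}
\big\|c_u^{1/2}\big(r^{-1/4}X_u\Omega-r^{1/4}\Omega\big)\big\|^2\\
=2\int c_u\sqrt r\,d\mu-2\,\omega(c_uX_u).
\end{multline*}
The integral is $B_u(\mu)$, so the right side vanishes. This proves
Eq.~(\ref{positive}) with $f_u=\sqrt r$. If Eq.~(\ref{positive}) holds for
$u$ and $v$, then $X_{u+v}\Omega=f_v(T_ut)f_u(t)\Omega$. Hence it holds
for all $u$. Finally, $D$ commutes with the spectral measure, so
\[
|\omega(DX_u)|=|\langle f_u^{1/2}\Omega,Df_u^{1/2}\Omega\rangle|
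\le\|D\|\int f_u\,d\mu ,
\]
and the last integral is $\omega(X_u)$.
\end{pf}

\section{Absence of symmetry breaking}

The $\tau^p$-invariant ground states form a closed face of the compact
convex set of $\tau^p$-invariant states. By the Krein-Milman theorem, it
suffices to prove an invariance property for the extreme points of this
face, which are the \textit{ergodic} ground states. An ergodic state
satisfies~\cite{br}
\begin{equation}
\lim_{n\to\infty}\Big\|\frac1n\sum_{l=1}^n\tau^{pl}(A)\Omega
-\omega(A)\Omega\Big\|=0
\label{erg}
\end{equation}
for every local $A$. In particular, the averages over $l$ of
$\omega(A'\tau^{pl}(A))$ tend to $\omega(A')\omega(A)$.

Let $R_\alpha$ be the rotation by $\pi$ about the axis $\alpha$.

\begin{lemma}\label{lem:klein}
An ergodic ground state of a sign-free Hamiltonian is invariant under at
least one of $R_x,R_y,R_z$.
\end{lemma}

\begin{pf}
By a Pauli string we mean a product $P$ of Pauli matrices on finitely many
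distinct sites of the two chains. Let $q_k(P)\in V$ be the sum of its Pauli
indices on the $k$th dimer of $\cA$. Its \textit{charge} is
$q(P)=\sum_kq_k(P)$. Then
\[
g^\alpha_{2k}Pg^\alpha_{2k}=s(\alpha,q_k(P))P,\quad
R_\alpha(P)=s(\alpha,q(P))P .
\]
If $q(P)=0$, the sequence $u_k=\sum_{l\le k}q_l(P)$ has finite support and
satisfies $u_{k-1}+u_k=q_k(P)$. The unitary $D=PX_u$ therefore commutes
with all $g^\alpha_{2k}$. Since $P=DX_u$, Eq.~(\ref{ineq}) gives
\begin{equation}
|\omega(P)|\le\omega(X_u).
\label{string}
\end{equation}

Let $W=\{q(P):\omega(P)\ne0\}$. If $\omega(P)\omega(Q)\ne0$, then
Eq.~(\ref{erg}) shows that $\omega(P\tau^{pl}(Q))\ne0$ for arbitrarily
large $l$. So $W$ is a subgroup of $V$. If it is proper, it lies in some
$\{0,\alpha\}$ with $\alpha\ne0$, and $\omega$ is invariant under
$R_\alpha$.

It remains to exclude $W=V$. In that case there are strings $P$ of charge
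$z$ and $Q$ of charge $x$ with nonzero expectations. Let both be supported
on the sites $[-a,a]$. For large $n$ the string $P\tau^{pn}(P)$ has charge
zero. Let $Y_n$ be the operator $X_u$ assigned to it in
Eq.~(\ref{string}). Up to a sign, $Y_n$ is a Pauli string that contains
$\sigma^z_j$ at every site with $a<j<pn-a$. It therefore anticommutes with
$\tau^{pl}(Q)$ whenever $2a<pl<pn-2a$.

Let $M_n$ be the average of these translates of $Q$, and put
$\Delta_n=\omega(Q)-M_n$. Then $Y_n\Delta_n+\Delta_nY_n=2\omega(Q)Y_n$.
Equations (\ref{string}) and (\ref{erg}) give
\[
|\omega(P\tau^{pn}(P))|\le\omega(Y_n)
\le\frac{\|\Delta_n\Omega\|}{|\omega(Q)|}\longrightarrow0 .
\]
But the averages of $\omega(P\tau^{pn}(P))$ over $n$ tend to
$\omega(P)^2\ne0$. This is a contradiction.
\end{pf}

\begin{theorem}\label{thm:general}
Let $\omega$ be a periodic ground state of a sign-free Hamiltonian $H$.

(a) If $H$ is invariant under all rotations about $z$, then $\omega$ is
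invariant under $R_z$. In particular $\omega(S^x_j)=\omega(S^y_j)=0$.

(b) If $H$ is $SU(2)$ invariant, then $\omega$ is invariant under all spin
rotations of $\cA$, and its restriction to $\cA$ is invariant under time
reversal.
\end{theorem}

\begin{pf}
We may assume that $\omega$ is ergodic.

(a) Suppose that $R_z$ does not preserve $\omega$. The rotations about $z$
that do preserve it form a proper closed subgroup of the circle, which is
finite. Two $\pi$ rotations about axes in the $xy$ plane at relative angle
$\phi$ compose to a rotation by $2\phi$ about $z$. Hence only finitely many
such $\pi$ rotations preserve $\omega$. After a suitable rotation about $z$
we obtain an ergodic ground state preserved by none of $R_x,R_y,R_z$. This
contradicts Lemma~\ref{lem:klein}.

(b) Apply (a) to all rotated copies of $\omega$. It follows that every
$\pi$ rotation preserves $\omega$, and these generate the rotation group.

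Time reversal is the antilinear map that reverses all Pauli matrices. We
must show that $\omega(P)=0$ when $P\in\cA$ is a string with an odd number
of factors. For $q(P)\ne0$ this follows from rotation invariance. For
$q(P)=0$, write $P=DX_u$ as above. Then $D=\gamma G$, where
$\gamma\in\{\pm1,\pm i\}$ and $G$ is a product of operators
$g^\alpha_{2k}$. Time reversal fixes $G$ and $X_u$ but reverses $P$, so
$\gamma=\pm i$. By Eq.~(\ref{positive}), $\omega(P)=\gamma\int Gf_u\,d\mu$
is purely imaginary. Since $P$ is Hermitian, $\omega(P)=0$.
\end{pf}

\section{Model}

We now turn to the frustrated Heisenberg chain,
\begin{equation}
H=\sum_j\big(\bS_j\cdot\bS_{j+1}+\delta\,\bS_j\cdot\bS_{j+2}\big),
\quad0\le\delta\le\tfrac12 .
\label{ham}
\end{equation}
The energy per site of any state is Lipschitz in $\delta$ with constant
$3/4$, and so is $e_0(\delta)$.

\begin{theorem}\label{thm:model}
For $0\le\delta\le1/2$, every periodic ground state of Eq.~(\ref{ham}) on
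$\cA\otimes\cB$ is invariant under all spin rotations of $\cA$. Its
restriction to $\cA$ is invariant under time reversal.
\end{theorem}

\begin{pf}
From $\sigma^\alpha_j\sigma^\alpha_{j+2}=g^\alpha_jg^\alpha_{j+1}$ we get
\begin{equation}
H=-\frac14\sum_k\sum_{\alpha\ne0}\Big[g^\alpha_{2k}
+\big(1-\delta g^\alpha_{2k}-\delta g^\alpha_{2k+2}\big)
g^\alpha_{2k+1}\Big].
\label{nak}
\end{equation}
This is Nakamura's representation~\cite{nakamura} in algebraic form. The
expression in parentheses is a function of $t$, commutes with
$g^\alpha_{2k+1}$, and is at least $1-2\delta$. So $H$ is sign-free for
$\delta<1/2$, and Theorem~\ref{thm:general} applies.

At $\delta=1/2$ we have $H=\sum_j(\frac34\mathcal P_j-\frac38)$, where
$\mathcal P_j$ projects sites $j,j+1,j+2$ on total spin $3/2$. The states
of the infinite chain in which all $\mathcal P_j$ have zero expectation are
exactly the mixtures of the two products of nearest-neighbor
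singlets~\cite{aklt}. A periodic ground state thus restricts to such a
mixture on $\cA$. If it is ergodic, Eq.~(\ref{erg}) with
$A=\bS_0\cdot\bS_1$ excludes a proper mixture. The restriction is then
pure, so the state factorizes between $\cA$ and $\cB$. A product of
singlets has both invariances.
\end{pf}

Thus no periodic ground state has a magnetic moment, a spin nematic moment,
or a vector or scalar chirality.

The computation leading to Eq.~(\ref{nak}) also applies to
\[
\sum_{j,\alpha}\big(J^\alpha_jS^\alpha_jS^\alpha_{j+1}
+K^\alpha_jS^\alpha_jS^\alpha_{j+2}\big)
\]
with periodic couplings. This Hamiltonian is sign-free if
$J^\alpha_j\ge|K^\alpha_{j-1}|+|K^\alpha_j|$ for all odd $j$, with strict
inequality for $\alpha=x,y$. The couplings $J^\alpha_j$ on even bonds are
arbitrary. Theorem~\ref{thm:general} therefore covers the corresponding
bond-alternating and XXZ zigzag chains as well.

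The spectator chain turns invariance into decay of correlations.

\begin{corollary}\label{cor:decay}
Let $C(r)$ be the supremum of $|\Tr\rho\,\bS_0\cdot\bS_r|$ over
$0\le\delta\le1/2$, all rings of length $L\ge2r$, and all
translation-invariant ground-state density matrices $\rho$ of the ring.
Then $C(r)\to0$ as $r\to\infty$.
\end{corollary}

\begin{pf}
Otherwise there is a sequence with $r_i\to\infty$ and $\delta_i\to\delta$
along which the correlation stays away from zero. For $|j|<r_i/2$, identify
site $j$ of the ring with site $j$ of $\cA$, and site $r_i+j$ with site $j$
of $\cB$. The two windows are disjoint. A subsequence of the resulting
states converges on local operators to a translation-invariant state
$\omega$ on $\cA\otimes\cB$. The lowest energies of the ring and the open
chain differ by $O(1)$, so $e(\omega)=e_0(\delta)$. If $\bS'_0$ is the spin
of $\cB$ at site $0$, then $\omega(\bS_0\cdot\bS'_0)\ne0$. Averaging over
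rotations of $\cA$ contradicts Theorem~\ref{thm:model}.
\end{pf}

In particular, there is no magnetic long-range order at any wave vector,
commensurate or not.

\section{Ground-state fidelity per lattice site}

Variational states are not exact ground states, so we need a stable form of
Theorem~\ref{thm:model}. Let $\rho_{j,n}$ be the reduced density matrix of
a state $\rho$ on sites $j,\dots,j+n-1$. We measure its asymmetry by
\begin{equation}
a_n(j)=\max_{R}\big\|\rho_{j,n}-U_R\,\rho_{j,n}U_R^\dagger\big\|_1 ,
\end{equation}
where $U_R$ implements the spin rotation $R$ on the block.

\begin{theorem}\label{thm:stable}
For every $n\ge1$ and $\eta>0$ there is an $\epsilon>0$ with the following
property. Let $0\le\delta\le1/2$ and $L\ge1/\epsilon$. Every state $\rho$
of the open chain with $\Tr\rho H_L\le L\,(e_0(\delta)+\epsilon)$ satisfies
\begin{equation}
\frac1L\sum_{j=0}^{L-n}a_n(j)\le\eta .
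\label{stable}
\end{equation}
\end{theorem}

\begin{pf}
Suppose that Eq.~(\ref{stable}) fails for states $\rho_i$ with
$\epsilon_i\to0$, $L_i\to\infty$ and $\delta_i\to\delta$. Fix a basis of
the Hermitian operators on sites $0,\dots,n-1$ whose average over rotations
is zero. A Hermitian matrix is rotation invariant exactly when it is
orthogonal to this basis. By equivalence of norms in finite dimension,
$a_n(j)\le C_n\sum_A|\Tr\rho\,\tau^j(A)|$, where $A$ runs over the basis.
Along a subsequence there is thus one $A$ with
\[
\frac1{L_i}\sum_{j=0}^{L_i-n}|\Tr\rho_i\,\tau^j(A)|\ge\eta'>0 .
\]
Let $\zeta_j$ be the Pauli $z$ matrix at site $j$ of $\cB$. Put this spin
in the eigenstate whose eigenvalue is the sign of $\Tr\rho_i\tau^j(A)$,
choosing $+1$ if the trace vanishes. Put all remaining spins of both
infinite chains in a fixed product state, and average over the
translations $\tau^j$ with $0\le j<L_i$. Any limit point $\omega$ of these
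averages is translation invariant, has $e(\omega)=e_0(\delta)$, and
satisfies $\omega(A\otimes\zeta_0)\ge\eta'$. But Theorem~\ref{thm:model}
allows us to replace $A$ by its average over rotations, which is zero.
\end{pf}

Now fix a unit cell, for example the four-site cell of
Ref.~\onlinecite{wang}. Call a family $\omega_{\chi,\delta}$ of iMPS with
this cell \textit{convergent} if
\begin{equation}
\lim_{\chi\to\infty}\ \sup_{0\le\delta\le1/2}
\big[e(\omega_{\chi,\delta})-e_0(\delta)\big]=0 .
\label{conv}
\end{equation}
States that attain the variational minimum at bond dimension at most $\chi$,
or come within $1/\chi$ of it, form a convergent family. Indeed, pure
translation-invariant iMPS are dense among all translation-invariant states,
in the sense of convergence on local operators~\cite{fnw}. The variational
energy therefore decreases to $e_0(\delta)$, and it does so uniformly by
Dini's theorem.

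Apply Theorem~\ref{thm:stable} to long intervals of $\omega_{\chi,\delta}$.
For a convergent family, the average of $a_n(j)$ over a cell tends to zero.
Since the cell is fixed,
\begin{equation}
\lim_{\chi\to\infty}\ \sup_{\delta,\,j}\,a_n(j)=0
\quad\text{for every }n .
\label{restore}
\end{equation}

For two states $\omega,\varphi$, we define the fidelity per lattice site on
a block of $n$ sites by
\[
d_n(\omega,\varphi)=F(\omega_{0,n},\varphi_{0,n})^{1/n},\quad
F(\rho,\kappa)=\big\|\sqrt\rho\sqrt\kappa\big\|_1 .
\]
The rotated copies of an iMPS all have the same energy. For a given
reference state $\varphi$ they produce the branches of the $SU(2)$
bifurcation.

\begin{corollary}\label{cor:fid}
For a convergent family and every $n$, the width
\[
\max_{R,R'}\big|d_n(\omega_{\chi,\delta}\circ R,\varphi)
-d_n(\omega_{\chi,\delta}\circ R',\varphi)\big|
\]
tends to zero as $\chi\to\infty$, uniformly in $\delta$ and $\varphi$.
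\end{corollary}

\begin{pf}
For density matrices $\rho,\rho',\kappa$, the H\"older inequality and the
Powers-St{\o}rmer inequality~\cite{powers} give
\[
|F(\rho,\kappa)-F(\rho',\kappa)|\le\big\|\sqrt\rho-\sqrt{\rho'}\big\|_2
\le\|\rho-\rho'\|_1^{1/2}.
\]
Since $|b^{1/n}-c^{1/n}|\le|b-c|^{1/n}$ for $b,c\ge0$, the width is at most
$a_n(0)^{1/(2n)}$. Now use Eq.~(\ref{restore}).
\end{pf}

A bifurcation caused by true dimerization does survive in $d_n$. At
$\delta=1/2$ the two singlet products have $d_n=2^{-1/2}$ with each other
for every even $n$.

Corollary~\ref{cor:fid} takes $\chi\to\infty$ at fixed $n$, whereas
Ref.~\onlinecite{wang} takes $n\to\infty$ first. A small energy error
alone does not control the latter limit. To see this, take $\ell$ odd and
repeat periodically a ground state of $H_\ell$ with definite total $S^z$.
The energy error is $O(1/\ell)$. But $S^z\ne0$, so each block is orthogonal
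to its image under $R_x$, and $d_n=0$ between the two states for all
$n\ge\ell$.

\section{Pseudo order parameter}

The pseudo-order parameter of Ref.~\onlinecite{wang} is the length of the
local moment, $O_\chi(\delta,j)=|\omega_{\chi,\delta}(\bS_j)|$.

\begin{corollary}\label{cor:order}
For every convergent family, and in particular for variationally optimal
iMPS,
\begin{equation}
\lim_{\chi\to\infty}\ \sup_{0\le\delta\le1/2}\ \max_j\,O_\chi(\delta,j)=0 .
\end{equation}
\end{corollary}

\begin{pf}
The trace-norm distance between two one-site density matrices is the
distance between their Bloch vectors. Hence $a_1(j)=4O_\chi(\delta,j)$, and
Eq.~(\ref{restore}) applies.
\end{pf}

Because the limit is uniform, it also holds along any sequence of
pseudo-critical couplings $\delta_c^\chi$. No moment can survive at the KT
point itself. If the unit cell grows with $\chi$, or the chain is finite and
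its length grows with $\chi$, Theorem~\ref{thm:stable} still shows that the
site average of $O_\chi$ tends to zero when the energy density converges.

For an odd unit cell, an injective spin $1/2$ iMPS is never $SU(2)$
invariant~\cite{sanz,cgw}. Since the rotation group is connected, such a
state has a continuum of distinct rotated copies of equal energy. For a
convergent family of this kind, both parts of pseudo symmetry breaking are
now established: the symmetry is broken at every finite $\chi$, and it is
restored for all local observables as $\chi\to\infty$.

\section{Conclusion}

We have proved that no periodic ground state of the frustrated spin $1/2$
Heisenberg chain breaks spin rotation or time reversal symmetry for
$0\le\delta\le1/2$, and that the chain has no magnetic long-range order
there. The vanishing of the pseudo-order parameter, which
Ref.~\onlinecite{wang} imposed on its fit, follows from convergence of the
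energy density alone. So does the collapse of the $SU(2)$ bifurcation in
every finite-block fidelity.

The proof gives no rate, so it does not establish the fitted exponent in
$O_\chi\sim\chi^{-0.615}$~\cite{wang}, and it does not determine
$\delta_c$. We have also not shown that a particular algorithm achieves
Eq.~(\ref{conv}), or that the optimal iMPS with an even unit cell must break
$SU(2)$ at finite $\chi$.

\end{document}
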